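\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\cpc}{cap}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of the coupling between the confined random walk\\ and tilted random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
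We give a short proof of Bouchot's theorem that the random walk on $\ZZ^d$, $d\ge3$, confined to a domain of diameter of order $N$ can be coupled with tilted random interlacements on a macroscopic ball. We set up the soft local times of Popov \& Teixeira so that they are additive functionals of the walk itself. They then have the same mean for both processes, and their concentration follows from the Harnack inequality and the spectral gap. No Markov chain of excursions has to be studied, and excursions are never counted. For a time $t$ and a relative error $\rho$ on the level, the coupling fails with probability at most $CN^{d-1}\exp(-c\rho^2t/N^2)$.
\end{abstract}

\section{Introduction}

\subsection{Random walks and random interlacements}

Run a simple random walk (SRW) for $uN^d$ steps on the torus $(\ZZ/N\ZZ)^d$, $d\geq3$. Its range is described locally by the random interlacements (RI) at level $u$ of Sznitman \cite{Szn10}. \v Cern\'y \& Teixeira \cite{CT} showed that this description holds even in a macroscopic box: with high probability, the range there can be squeezed between two interlacements of levels $(1\pm o(1))u$.

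Bouchot \cite{Bou24} proved the corresponding statement for the walk conditioned never to leave a large domain, and applied it to cover times in \cite{Bou25}. The conditioning produces a drift, so the interlacements have to be tilted. The purpose of this paper is to give a short and self-contained proof of that theorem.

\subsection{The confined random walk}

For $h:\ZZ^d\to\RR_+$, set
\[
\bar h(y)=\frac1{2d}\sum_{z\sim y}h(z),\qquad m_h(y)=h(y)\bar h(y),\qquad p_h(y,z)=\frac{h(z)}{2d\,\bar h(y)}\ind_{\{y\sim z\}} .
\]
The kernel $p_h$ is that of the walk on the conductances $h(y)h(z)/2d$, and it is reversible with respect to $m_h$. We write $\Pbf^h_y$ for the law of this walk $(X_n)_{n\ge0}$ started at $y$, and we let $H_A=\inf\{n\ge0:X_n\in A\}$ and $\bar H_A=\inf\{n\ge1:X_n\in A\}$.

For $A\subset\RR^d$, write $A_N=(NA)\cap\ZZ^d$. Let $D\subset\RR^d$ be compact, with smooth boundary and nonempty connected interior. Throughout, $N$ is large, so that $D_N$ is connected. Let $P_N$ be the transition matrix of the SRW killed outside $D_N$. Denote its largest eigenvalue by $\lambda_N$ and the associated positive eigenvector by $\phi_N$, normalized by $\|\phi_N\|_2^2=\sum_z\phi_N(z)^2=N^d$ and extended by $0$ outside $D_N$.

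The \emph{confined random walk} (confined RW) is the chain on $D_N$ with kernel $p_{\phi_N}$. Since $\bar\phi_N=\lambda_N\phi_N$ on $D_N$, its invariant probability is
\[
\pi=N^{-d}\phi_N^2=m_{\phi_N}/M,\qquad\text{where } M=\lambda_NN^d .
\]
We write $\cR_{\phi_N}(t)=\{X_n:0\le n\le t\}$ for its range when $X_0$ has law $\pi$.

\subsection{Tilted random interlacements}

Fix $x_0\in\RR^d$ and $\alpha,\varepsilon>0$ such that $D$ contains the Euclidean ball of center $x_0$ and radius $\alpha+2\varepsilon$. Define
\[
B_N^r=\{z\in\ZZ^d:|z-Nx_0|\le(\alpha+r)N\},\qquad B_N=B_N^0,\qquad
\Psi_N=\begin{cases}\phi_N&\text{on }B_N^\varepsilon,\\ 1&\text{elsewhere.}\end{cases}
\]
The \emph{tilted walk} has kernel $p_{\Psi_N}$. It is transient, since only finitely many conductances differ from those of the SRW. The equilibrium measure and the capacity of a finite set $K$ are
\[
e_K(z)=m_{\Psi_N}(z)\,\Pbf_z^{\Psi_N}(\bar H_K=\infty)\,\ind_K(z),\qquad \cpc^{\Psi_N}(K)=\sum_ze_K(z).
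\]
The \emph{tilted RI} \cite{Tei,LS} are a Poisson process of doubly infinite trajectories with labels in $\RR_+$, and $\mathscr I_{\Psi_N}(u)$ is the set of sites visited by the trajectories with label at most $u$. We only need the following defining property. The trajectories that hit $K$, watched from their first visit to $K$, are i.i.d.\ tilted walks started from $e_K/\cpc^{\Psi_N}(K)$, and their labels form an independent Poisson process of rate $\cpc^{\Psi_N}(K)$.

\subsection{Main result}

The positive constants $c,C$, and the meaning of ``$N$ large'', depend only on $d,D,\alpha,\varepsilon$.

\begin{theorem}\label{th:main}
Let $N$ be large, $t\ge1$ and $\rho\in(0,1)$, and set $u=t/(\lambda_NN^d)$. There is a coupling $\QQ$ of the stationary confined RW and the tilted RI such that
\begin{equation}\label{eq:main}
\mathscr I_{\Psi_N}((1-\rho)u)\cap B_N\ \subseteq\ \cR_{\phi_N}(t)\cap B_N\ \subseteq\ \mathscr I_{\Psi_N}((1+\rho)u)\cap B_N
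\end{equation}
with $\QQ$-probability at least $1-CN^{d-1}\exp(-c\rho^2t/N^2)$.
\end{theorem}

\begin{remark}
Let $\delta\in(0,1)$, take $t=t_N$ with $t_N/N^{2+\delta}\to\infty$, and take $\rho=N^{-\delta/4}$. Then \eqref{eq:main} fails with probability at most $c_1\exp(-c_2N^{\eta})$, where $\eta=\delta/2$ and $c_1,c_2$ may also depend on $\delta$. This is the main theorem of \cite{Bou24}. The assumption made there that $\varepsilon$ is small is not needed.
\end{remark}

\subsection{Connection with other works}

The only earlier proof that we know of is the one in \cite{Bou24}. Following \cite{CT}, it applies the soft local times of Popov \& Teixeira \cite{PT} to two Markov chains, formed by the endpoints of the excursions across a shell of width $N^\gamma$, $\gamma<1$, around $B_N$. This requires a comparison of their invariant measures, bounds on their mixing times, two-sided variance estimates, and the concentration of the number of excursions of each process. On the torus, the method was refined by Pr\'evost, Rodriguez \& Sousi \cite{PRS}. Their error, as restated in \cite{LSX}, is $\exp(-c\rho\sqrt{uN^{d-2}})$ up to a polynomial factor, whereas the exponent in Theorem~\ref{th:main} is of order $\rho^2uN^{d-2}$. Couplings of a confined walk with standard RI at mesoscopic scales go back to Li \cite{Li17}.

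We keep the idea from \cite{PT,CT} of reading the excursions of both processes from one Poisson process. What changes is the clock. We let the soft local time grow during \emph{every} visit to a sphere around $B_N$, whether or not an excursion to $B_N$ follows, and we drive it by the holding times of the walk. It is then a weighted occupation time of the sphere, indexed by real time. One exponential moment bound (Proposition~\ref{prop:exp}) replaces all the steps listed above.

The other ingredients are known. Driving a jump process by time-changed Poisson processes is Kurtz's representation \cite[Chapter~6]{EK}, and soft local times indexed by the entrance point alone appear in \cite{CGPV}. Combining the Harnack inequality with the equilibrium measure is standard, see for instance \cite{Li26}. So are the ground state identity and the device of adding a coordinate to make an eigenfunction harmonic. The two exponential moment computations follow \cite{Szn12} and \cite[Appendix~1]{KL}. The time shift that removes the first, incomplete excursion is taken from \cite{CT,Bou24}.

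\subsection{Organization of the paper}

Section~\ref{sec:prelim} constructs the coupling and gathers a few tools. Section~\ref{sec:estimates} bounds the exponential moments of the soft local times, and Section~\ref{sec:proof} deduces Theorem~\ref{th:main}. Appendix~\ref{app} proves the spectral estimates that we use. From now on we write $B,\phi,\Psi,\lambda$ for $B_N,\phi_N,\Psi_N,\lambda_N$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Soft local times as additive functionals}

Let $K=B_N^{\varepsilon/2}$, and let $S$ be the set of sites of $K$ that have a neighbor outside $K$. At every site of $K$, the confined and tilted walks have the same transition probabilities and the same weight $m:=m_\phi=m_\Psi$. For $x\in B$, define
\[
q_x(y)=\ind_S(y)\,\Pbf_y\big(H_B<\bar H_S,\ X_{H_B}=x\big),\qquad \gamma_x=\sum_{y\in S}m(y)q_x(y).
\]
Here $\Pbf$ may be $\Pbf^\phi$ or $\Pbf^\Psi$, because the paths involved stay in $K$. For $x$ in the nonempty set $\Sigma=\{x\in B:\gamma_x>0\}$, put
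\begin{equation}\label{eq:F}
F_x=q_x/\gamma_x,\qquad \nu_x=mF_x .
\end{equation}
Thus $\nu_x$ is a probability measure on $S$. Each site of $\Sigma$ has a neighbor outside $B$, so $|\Sigma|\le CN^{d-1}$.

We run all walks in continuous time, with independent exponential holding times of mean one. Let $Y$ be the confined RW started from $\pi$. Let $Z=(Z^j,u_j)_{j\ge1}$ be the trajectories of the tilted RI that hit $K$, watched from their first visit, with labels $u_1<u_2<\cdots$. They all start in $S$. The \emph{soft local times} at level $v\ge0$ are
\begin{equation}\label{eq:L}
L^Y_x(v)=\int_0^{Mv}F_x(Y_s)\,ds,\qquad L^Z_x(v)=\sum_{j:\,u_j\le v}\int_0^\infty F_x(Z^j_s)\,ds ,
\end{equation}
and the traces left in $B$ between two levels $v_1\le v_2$ are
\[
\cT^Y(v_1,v_2)=B\cap\{Y_s:Mv_1\le s\le Mv_2\},\qquad
\cT^Z(v_1,v_2)=B\cap\{Z^j_s:s\ge0,\ v_1<u_j\le v_2\}.
\]

\begin{proposition}\label{prop:slt}
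There is a coupling $\QQ$ of $Y$ and $Z$ under which the following holds almost surely. Let $(\circ,\bullet)$ be $(Y,Z)$ or $(Z,Y)$, and let $0\le v_1\le v_2$ and $0\le v_1'\le v_2'$. If
\begin{equation}\label{eq:nested}
L_x^\bullet(v_1')<L_x^\circ(v_1)\quad\text{and}\quad L_x^\circ(v_2)<L_x^\bullet(v_2')\qquad\text{for all }x\in\Sigma,
\end{equation}
then $\cT^\circ(v_1,v_2)\subseteq\cT^\bullet(v_1',v_2')$.
\end{proposition}

\begin{proof}
Let $(\Pi_x)_{x\in\Sigma}$ be independent Poisson processes of pairs $(s,w)$, made of a height $s>0$ and a path $w$ from $x$ to $S$, with intensities $\gamma_x\,ds\otimes\Pbf_x(X_{[0,H_S]}\in\cdot)$. These intensities are the same for the two walks. We build $Y$ and $Z$ separately from this one family. All other random choices, including the holding times outside $S$, use fresh independent randomness.

\smallskip\noindent\emph{Step 1. From one visit to $S$ to the next.}
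Let $\Pbf$ be the law of the walk being built. We keep one clock $\ell_x$ for each $x\in\Sigma$. It starts at $0$ and runs at speed $F_x(y)$ while the walk is at $y$, so it stands still outside $S$. When the walk arrives at $y\in S$, we set an exponential alarm of rate $1-\sum_xq_x(y)=\Pbf_y(\bar H_S\le H_B)$. The walk waits at $y$ until the first of the following events.
\begin{itemize}
\item Some clock $\ell_x$ reaches the height of a new point $(s,w)$ of $\Pi_x$. The walk then goes to $x$ along a path of law $\Pbf_y(X_{[0,H_B]}\in\cdot\mid H_B<\bar H_S,\,X_{H_B}=x)$, and follows $w$ back to $S$.
\item The alarm rings. The walk then follows a path of law $\Pbf_y(X_{[0,\bar H_S]}\in\cdot\mid\bar H_S\le H_B)$. This path avoids $B$, and for the tilted walk it may be infinite.
\end{itemize}
Suppose that on arrival at $y$, given the past, the parts of the $\Pi_x$ above $\ell_x$, shifted down by $\ell_x$, have the law of the original family. This is true at the first visit. The waiting times of the clocks are then independent and exponential, with rates $\gamma_xF_x(y)=q_x(y)$. Together with the rate of the alarm, these add up to $1$. So the holding time at $y$ is exponential with mean one and independent of which event occurs. Moreover, clock $x$ wins with probability $q_x(y)$, and in that case $w$ has law $\Pbf_x(X_{[0,H_S]}\in\cdot)$. By the strong Markov property at $H_B$, the piece we have built has the law of the walk from $y$ up to its return to $S$. By lack of memory, our supposition holds again after this piece, so the step can be iterated.

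\smallskip\noindent\emph{Step 2. The two processes.}
To build $Y$, run a confined RW from $\pi$ until it hits $S$, then iterate Step~1. To build $Z$, set the clocks back to $0$, start $Z^1$ from $e_K/\cpc^\Psi(K)$, and iterate Step~1 until an infinite piece occurs. By transience, this takes finitely many steps. Build $Z^2,Z^3,\dots$ in the same way, without resetting the clocks, and sample the labels $u_j$ independently. By Step~1, $Y$ and $Z$ have the required laws. The readings of their clocks at level $v$ are given by \eqref{eq:L}.

\smallskip\noindent\emph{Step 3. The inclusion.}
Assume \eqref{eq:nested} and take $z\in\cT^\circ(v_1,v_2)$. Since $L^\circ_x(v_1)>0$, the process $\circ$ has visited $S$ by level $v_1$. It therefore visits $z$ while following the path $w$ of a point $(s,w)$ of some $\Pi_x$. The clock $\ell_x$ equals $s$ throughout this traversal, so $L_x^\circ(v_1)\le s\le L^\circ_x(v_2)$. By \eqref{eq:nested}, $L_x^\bullet(v_1')<s<L_x^\bullet(v_2')$. Hence the process $\bullet$ follows the whole of $w$ between levels $v_1'$ and $v_2'$, and $z\in\cT^\bullet(v_1',v_2')$.
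\end{proof}

\subsection{Harnack inequality and eigenvector estimates}

\begin{lemma}\label{lem:harnack}
Let $O\subset\RR^d$ be open and connected, and let $A\subset O$ be compact. There is a constant $C_{A,O}$ such that, for $N\ge C_{A,O}$, every $f:\ZZ^d\to\RR_+$ with $\bar f=\lambda f$ on $O_N$ satisfies $\max_{A_N}f\le C_{A,O}\min_{A_N}f$.
\end{lemma}

\begin{proof}
With $1$ in place of $\lambda$, this is the Harnack inequality for the SRW \cite[Theorem~6.3.9]{LL}, valid in every dimension. Choose $\beta\ge0$ with $2d\lambda+2\cosh\beta=2d+2$. Then $(z,k)\mapsto e^{\beta k}f(z)$ is harmonic on $O_N\times\ZZ$ for the SRW on $\ZZ^{d+1}$. Apply the Harnack inequality to it, with the sets $A\times\{0\}\subset O\times(-1,1)$.
\end{proof}

The next estimates are known, see \cite{BB} and the references there. We include a short proof in Appendix~\ref{app}.

\begin{proposition}\label{prop:spectral}
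Let $\lambda'$ be the second largest eigenvalue of $P_N$. For $N$ large,
\[
1-\lambda\le CN^{-2},\qquad \lambda-\lambda'\ge cN^{-2},\qquad c\le\phi\le C\ \text{ on }B_N^\varepsilon .
\]
In particular, $c\le\Psi\le C$ on $\ZZ^d$.
\end{proposition}

\subsection{Dirichlet forms and tilted capacity}

For a finitely supported function $g$, let
\[
\cE_h(g)=\frac1{2d}\sum_{\{y,z\}:\,y\sim z}h(y)h(z)\big(g(y)-g(z)\big)^2=\sum m_h\,g\,(g-p_hg).
\]
For $f\ge0$ we have the ground state identity
\begin{equation}\label{eq:ground}
\cE_h(fg)=\cE_{hf}(g)+\sum m_h\,g^2f\,(f-p_hf),
\end{equation}
obtained by summing $(f_yg_y-f_zg_z)^2=f_yf_z(g_y-g_z)^2+g_y^2f_y(f_y-f_z)+g_z^2f_z(f_z-f_y)$ against the conductances. For $h=1$ and $f=\phi$, it reads
\begin{equation}\label{eq:ground-phi}
\cE_\phi(g)=\cE_1(\phi g)-(1-\lambda)\|\phi g\|_2^2=\langle\phi g,(\lambda-P_N)\phi g\rangle .
\end{equation}

By the Dirichlet principle, $\cpc^\Psi(K)$ is the infimum of $\cE_\Psi(g)$ over finitely supported $g$ equal to $1$ on $K$. We have $\Psi\ge c$, and the SRW capacity of a ball of radius $R$ is of order $R^{d-2}$ \cite[Proposition~6.5.2]{LL}. Therefore
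\begin{equation}\label{eq:cap}
\cpc^\Psi(K)\ge cN^{d-2}.
\end{equation}
Finally, let $G=\sum_{n\ge0}p_\Psi^n$ be the Green operator of the tilted walk. Reversibility and a decomposition at the last visit to $K$ give, for $y\in K$,
\begin{equation}\label{eq:last-exit}
\sum_ze_K(z)G(z,y)=m(y)\sum_{z\in K}G(y,z)\,\Pbf^\Psi_z(\bar H_K=\infty)=m(y).
\end{equation}

\section{Estimates for the coupling}\label{sec:estimates}

In this section we fix $x\in\Sigma$ and write $F=F_x$ and $\nu=\nu_x$. The constants do not depend on $x$.

\subsection{Potential and energy bounds}

\begin{lemma}\label{lem:potential}
The function $V=GF$ satisfies $\sum_ze_K(z)V(z)=1$ and $0<V\le CN^{2-d}$ on $\ZZ^d$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:last-exit} and \eqref{eq:F}, and $V>0$ by irreducibility. For the upper bound, let $r(z)=\Pbf^\Psi_z(H_B<H_S,\,X_{H_B}=x)$, which vanishes on $S$. For $z\notin B$, the Markov property at time $1$ gives
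\[
p_\Psi r(z)=\Pbf_z^\Psi\big(H_B<\bar H_S,\ X_{H_B}=x\big)=r(z)+q_x(z).
\]
On the other hand, $p_\Psi V=V-q_x/\gamma_x$. So $W=V+r/\gamma_x$ satisfies $p_\Psi W=W$ outside $B$, and $W=V$ on $S$.

At the sites of $B_N^\varepsilon\setminus B$ whose neighbors all lie in $B_N^\varepsilon$, the equation $p_\Psi W=W$ reads $\overline{\phi W}=\lambda\,\phi W$. Move the origin to a lattice point nearest to $Nx_0$, and apply Lemma~\ref{lem:harnack} to $\phi W$ with the shells
\[
A=\{\tfrac14\varepsilon\le|z|-\alpha\le\tfrac34\varepsilon\},\qquad O=\{\tfrac18\varepsilon<|z|-\alpha<\tfrac78\varepsilon\}.
\]
Since $S\subset A_N$ and $c\le\phi\le C$ on $S$, we get $\max_SV\le C\min_SV$. The measure $e_K$ is carried by $S$, so the identity and \eqref{eq:cap} give $\min_SV\le1/\cpc^\Psi(K)\le CN^{2-d}$. Lastly, $F$ vanishes outside $S$, so $V\le\max_SV$ everywhere by the strong Markov property at $H_S$.
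\end{proof}

The next lemma transfers this bound to the confined RW. We write $\|\cdot\|_\nu$ and $\|\cdot\|_\pi$ for the norms of $L^2(\nu)$ and $L^2(\pi)$.

\begin{lemma}\label{lem:energy}
Every $g:D_N\to\RR$ satisfies $\big(\|g\|_\nu-\|g\|_\pi\big)^2\le CN^{2-d}\,\cE_\phi(g)$.
\end{lemma}

\begin{proof}
Let $g_0=g-\pi(g)$. A constant has the same norm under the probabilities $\nu$ and $\pi$, so
\[
\big|\|g\|_\nu-\|g\|_\pi\big|\le\|g_0\|_\nu+\|g_0\|_\pi .
\]
The function $\psi=\phi g_0$ is orthogonal to $\phi$ in $\ell^2(D_N)$, and $\cE_\phi(g_0)=\cE_\phi(g)$. Hence \eqref{eq:ground-phi} and Proposition~\ref{prop:spectral} give
\[
\|\psi\|_2^2\le\frac{\cE_\phi(g)}{\lambda-\lambda'}\le CN^2\cE_\phi(g),\qquad \cE_1(\psi)=\cE_\phi(g)+(1-\lambda)\|\psi\|_2^2\le C\cE_\phi(g).
\]
The first bound shows that $\|g_0\|_\pi^2=N^{-d}\|\psi\|_2^2\le CN^{2-d}\cE_\phi(g)$. Next, apply \eqref{eq:ground} with $h=\Psi$ and $f=V$ to the function $\psi/V$. Since $V-p_\Psi V=F$, this yields $\cE_\Psi(\psi)\ge\sum\nu\,\psi^2/V$. Using $\phi\ge c$ on $S$, Lemma~\ref{lem:potential} and $\Psi\le C$, we conclude that
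\[
\|g_0\|_\nu^2\le C\|\psi\|_\nu^2\le CN^{2-d}\cE_\Psi(\psi)\le CN^{2-d}\cE_1(\psi)\le CN^{2-d}\cE_\phi(g).\qedhere
\]
\end{proof}

\subsection{Exponential moments of the soft local times}

Let $\kappa=CN^{2-d}$, where $C$ is the larger of the constants in Lemmas~\ref{lem:potential} and~\ref{lem:energy}.

\begin{proposition}\label{prop:exp}
For $\circ\in\{Y,Z\}$, $v\ge0$ and $|\theta|\le1/(2\kappa)$,
\[
\log\EE\big[e^{\theta L_x^\circ(v)}\big]\le v\,(\theta+2\kappa\theta^2).
\]
\end{proposition}

\begin{proof}
\emph{For the tilted RI.} Let $I$ be the integral of $F$ along a continuous-time tilted walk. Write $I^k$ as $k!$ times an integral over ordered times and use the Markov property (this is Kac's moment formula). Since $GF=V\le\kappa$, we get $\Ebf^\Psi_z[I^k]\le k!\,\kappa^{k-1}V(z)$, with equality for $k=1$. The variable $L^Z_x(v)$ is compound Poisson, and $\sum_z e_K(z)V(z)=1$, so
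\[
\log\EE\big[e^{\theta L^Z_x(v)}\big]=v\sum_ze_K(z)\,\Ebf_z^\Psi\big[e^{\theta I}-1\big]\le v\Big(\theta+\sum_{k\ge2}|\theta|^k\kappa^{k-1}\Big)\le v\,(\theta+2\kappa\theta^2).
\]

\smallskip\noindent\emph{For the confined RW.} The operator $\mathcal A=p_\phi-\mathrm{Id}+\theta F$ is self-adjoint on $L^2(\pi)$. Let $\Lambda$ be its largest eigenvalue. By the Feynman--Kac formula,
\[
\EE\big[e^{\theta L^Y_x(v)}\big]=\langle1,e^{Mv\mathcal A}1\rangle_\pi\le e^{Mv\Lambda}.
\]
Take an eigenfunction $g$ for $\Lambda$ with $\|g\|_\pi=1$, and write $\|g\|_\nu=1+b$. By Lemma~\ref{lem:energy}, $\cE_\phi(g)\ge b^2/\kappa$. Since $M\pi=m_\phi$,
\[
M\Lambda=\theta\|g\|_\nu^2-\cE_\phi(g)\le\theta(1+b)^2-\frac{b^2}\kappa\le\theta+2\theta b-\frac{b^2}{2\kappa}\le\theta+2\kappa\theta^2.\qedhere
\]
\end{proof}

\section{Coupling the confined RW with the tilted RI}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
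We use the coupling of Proposition~\ref{prop:slt}. Recall that $t=Mu$, and set $a=\rho u/3$. Let $\Gamma$ be the time that $Y$ takes to make $\lfloor t\rfloor$ jumps after time $Ma$, and let
\[
\cR=\{Y_s:Ma\le s\le Ma+\Gamma\}.
\]
The jump chain of $(Y_{Ma+s})_{s\ge0}$ is a confined RW started from $\pi$, and $\cR$ is its range $\cR_{\phi_N}(t)$.

Let $\mathcal G$ be the event that $|\Gamma-t|\le Ma$ and that
\[
|L_x^\circ(v)-v|<a/2\quad\text{for all }x\in\Sigma,\ \circ\in\{Y,Z\},\ v\in\{a,\,2a,\,u-a,\,u,\,u+2a,\,u+3a\}.
\]
These levels are at most $2u$. Proposition~\ref{prop:exp} with $\theta=\pm a/(16u\kappa)$ and Markov's inequality give
\[
\QQ\big(|L^\circ_x(v)-v|\ge a/2\big)\le2\exp\Big(-\frac{a^2}{64u\kappa}\Big)\le2\exp(-c\rho^2t/N^2).
\]
Also, $\Gamma$ is a sum of $\lfloor t\rfloor$ independent exponential variables of mean one and $Ma=\rho t/3$, so the Chernoff bound gives $\QQ(|\Gamma-t|>Ma)\le Ce^{-c\rho^2t}$. By a union bound,
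\[
\QQ(\mathcal G^c)\le CN^{d-1}\exp(-c\rho^2t/N^2).
\]

On $\mathcal G$ we have
\begin{equation}\label{eq:chain}
\cT^Z(2a,u-a)\ \subseteq\ \cT^Y(a,u)\ \subseteq\ \cR\cap B\ \subseteq\ \cT^Y(a,u+2a)\ \subseteq\ \cT^Z(0,u+3a).
\end{equation}
The two outer inclusions come from Proposition~\ref{prop:slt}, and the two inner ones from $Mu\le Ma+\Gamma\le M(u+2a)$.

The label intervals $(2a,u-a]\subset(0,u+3a]$ have lengths $(1-\rho)u$ and $(1+\rho)u$. Exchange the order of the two adjacent blocks of labels $(0,2a]$ and $(2a,u-a]$. This preserves Lebesgue measure, hence the law of the tilted RI. After the exchange, the first and last sets in \eqref{eq:chain} are $\mathscr I_\Psi((1-\rho)u)\cap B$ and $\mathscr I_\Psi((1+\rho)u)\cap B$. The rest of the tilted RI does not meet $B$, and we sample it from its conditional law given $Z$. Thus \eqref{eq:main} holds on $\mathcal G$.
\end{proof}

\appendix
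\section{On the first two eigenvalues and eigenvectors}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
\emph{Step 1. Upper bounds.} The test function $g(z)=(\alpha N-|z-Nx_0|)_+$ gives $1-\lambda\le\cE_1(g)/\|g\|_2^2\le CN^{-2}$. Now suppose that $P_N\psi=\mu\psi$, with $\mu\ge\lambda-N^{-2}$ and $\|\psi\|_2^2=N^d$. The SRW returns to its starting point at time $2n$ with probability at most $Cn^{-d/2}$. Taking $n=N^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:sup}
|\psi(z)|=\mu^{-n}|P_N^n\psi(z)|\le\mu^{-n}P_N^{2n}(z,z)^{1/2}N^{d/2}\le C_0
\end{equation}
for some constant $C_0$. In particular, $\phi\le C_0$.

\smallskip\noindent\emph{Step 2. Lower bound on $\phi$.} Since $\Int D$ is connected, each of its compact subsets lies in a connected finite union $U$ of open axis-parallel cubes with $\overline U\subset\Int D$. Since $\partial D$ has Lebesgue measure zero, we can fix such a $U$ that contains all points at distance at least $\varepsilon$ from $D^c$ and satisfies
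\begin{equation}\label{eq:layer}
|D_N\setminus U_N|\le N^d/(4C_0^2)\quad\text{for $N$ large}.
\end{equation}
Then $\sum_{U_N}\phi^2\ge\frac34N^d$, so $\max_{U_N}\phi\ge c$. Lemma~\ref{lem:harnack} with $A=\overline U$ and $O=\Int D$ gives $\phi\ge c$ on $U_N$, which contains $B_N^\varepsilon$.

\smallskip\noindent\emph{Step 3. The gap.} For every $g:U_N\to\RR$ there is $b\in\RR$ such that
\begin{equation}\label{eq:poincare}
\sum_{U_N}(g-b)^2\le CN^2\sum_{y,z\in U_N,\ y\sim z}\big(g(y)-g(z)\big)^2 .
\end{equation}
On one cube this is the classical Poincar\'e inequality, with $b$ the mean of $g$. Two overlapping cubes share at least $cN^d$ sites, so $N^d$ times the squared difference of their means is also bounded by the right-hand side. Chaining the finitely many cubes proves \eqref{eq:poincare}.

We may assume that $\lambda'\ge\lambda-N^{-2}$. Let $\psi\perp\phi$ be an eigenvector for $\lambda'$ with $\|\psi\|_2^2=N^d$, and apply \eqref{eq:poincare} to $g=\psi/\phi$. As $c\le\phi\le C_0$ on $U_N$, we obtain from \eqref{eq:ground-phi} that
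\[
\sum_{U_N}(\psi-b\phi)^2\le CN^2\cE_\phi(g)=CN^{d+2}(\lambda-\lambda').
\]
The same sum taken over $D_N$ equals $(1+b^2)N^d$. By \eqref{eq:sup}, each term is at most $2C_0^2(1+b^2)$, so by \eqref{eq:layer} the sites outside $U_N$ contribute at most half of this total. The left-hand side is therefore at least $N^d/2$, and $\lambda-\lambda'\ge cN^{-2}$.
\end{proof}

\end{document}
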